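\documentclass[reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ps}[1]{k[\![#1]\!]}
\newcommand{\ncps}[1]{k\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\title[$A_\infty$-algebras of the same $n$-type]{$A_\infty$-algebras of the same $n$-type, additive polynomials and Kaplansky fields}
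\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask over which fields a finite-dimensional minimal $A_\infty$-algebra is determined by its $A_n$-truncations, and over which fields a noncommutative complete local algebra is determined by its finite-dimensional quotients. For a countable field, either property holds exactly when the field is finite, has characteristic zero, or has characteristic $p$ and no finite extension of degree divisible by $p$. For an arbitrary perfect field, both are equivalent to a compactness property of systems of additive polynomial equations. The counterexamples come from a construction which realises every countable additive system as an isomorphism problem. We give applications to Galois twisted forms and to quivers with potentials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

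\noindent Many classification problems in homotopy theory and formal geometry are solved one order at a time. A space is the limit of its Postnikov sections, a complete local ring is the limit of its Artinian quotients, and one would like to conclude that two objects are equivalent once they agree at every finite stage. The difficulty is that the equivalences at different stages need not be compatible. For spaces the question is due to J.~H.~C.~Whitehead. Counterexamples were found by Adams \cite{Adams} and Gray \cite{Gray}, while Wilkerson \cite{Wilkerson} showed that there are none among simply connected rational spaces of finite type. For commutative noetherian complete local rings the question was raised by Macintyre. Van den Dries \cite{vdD} gave a positive answer when the residue field is algebraic over its prime field, and his paper contains Gabber's counterexamples to the general case. If all isomorphisms are required to be linear over a coefficient field, the commutative problem has a positive answer over every field, by the strong approximation theorem of Pfister--Popescu \cite{PfisterPopescu}.

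This paper deals with the corresponding problem in homotopical algebra and noncommutative deformation theory. Let $k$ be a field. We consider the following two properties of $k$.
\begin{enumerate}
\item[(A)] Finite-dimensional minimal $A_\infty$-algebras over $k$ which are $A_n$-isomorphic for every $n$ are $A_\infty$-isomorphic.
\item[(L)] Complete local $k$-algebras $\Lambda,\Lambda'$ such that $\Lambda/\fm^{n+1}\cong\Lambda'/\fm^{n+1}$ for every $n$ are isomorphic.
\end{enumerate}
Here a complete local algebra is a quotient of a noncommutative power series algebra in finitely many variables by a proper closed ideal, and all isomorphisms are $k$-linear. Property (A) says that obstruction theory, carried out to every finite order, decides whether two dg algebras with finite-dimensional cohomology are quasi-isomorphic. Property (L) is the noncommutative $k$-linear form of Macintyre's question.

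Some cases are well understood. Over finite fields both properties follow from the pigeonhole principle. In characteristic zero and over algebraically closed fields they follow from an argument with algebraic groups as in \cite{Wilkerson}. The case in which one of the two $A_\infty$-algebras is formal has its own literature, beginning with Halperin--Stasheff \cite{HalperinStasheff} and continued by Kaledin \cite{Kaledin}, Lunts \cite{Lunts} and, over general ground rings, Emprin \cite{Emprin}. Together with the commutative case, these results suggest that (A) and (L) might hold over every field. To our knowledge this had not been decided. Our first result shows that it is false, and says precisely where among countable fields.

We call a field of characteristic $p>0$ a \emph{Kaplansky field} if it has no finite extension of degree divisible by $p$. These are the residue fields which appear in Kaplansky's uniqueness theorem for maximal immediate extensions \cite{Kaplansky,Whaples}.

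\begin{Introthm}[Section \ref{SectionProofs}]\label{TheoremCountable}
For a countable field $k$ the following are equivalent.
\begin{enumerate}
\item $k$ has property \textup{(A)}.
\item $k$ has property \textup{(L)}.
\item $k$ is finite, of characteristic zero, or a Kaplansky field.
\end{enumerate}
Over every other countable field there are $2^{\aleph_0}$ pairwise non-isomorphic finite-dimensional minimal $A_\infty$-algebras, any two of which are $A_n$-isomorphic for all $n$.
\end{Introthm}

\noindent The obstruction is neither inseparability nor transcendence alone. For example:
\begin{itemize}
\item (A) and (L) fail over $\bF_p(t)$, over its perfect closure and over its separable closure;
\item an infinite algebraic extension of $\bF_p$ satisfies (A) and (L) if and only if it contains the extension of $\bF_p$ of degree $p^n$ for every $n$.
\end{itemize}

For uncountable fields the relevant condition is of a different kind. We say that $k$ is \emph{additively compact} if a countable system of equations $f_N(t)=a_N$, with additive polynomials $f_N$ and constants $a_N\in k$, has a solution in $k$ as soon as each finite subsystem has one.

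\begin{Introthm}[Section \ref{SectionProofs}]\label{TheoremPerfect}
A field which satisfies \textup{(A)} or \textup{(L)} is additively compact. Conversely, every additively compact perfect field satisfies \textup{(A)} and \textup{(L)}.
\end{Introthm}

\noindent In particular, both properties fail over every field of positive characteristic which carries a non-trivial discrete valuation, see Example \ref{ExampleValuation}. This includes all local fields and all function fields of positive characteristic. The two theorems leave one class of fields untreated: we do not know whether (A) and (L) hold over imperfect additively compact fields, which are necessarily uncountable.

The negative statements come from the following realisation result. It says that the isomorphism problem is at least as complicated as any countable additive system.

\begin{Introthm}[Section \ref{SectionRealisation}]\label{TheoremRealisation}
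Let $k$ be any field and let $f=(f_N)_{N\geq1}$ be a sequence of additive polynomials over $k$. To every sequence $a=(a_N)_{N\geq 1}$ in $k$ one can attach a finitely presented complete local algebra $\Lambda_a$ and a minimal $A_\infty$-algebra $A_a$ of dimension $203$, concentrated in degrees $1$ and $2$, such that the following hold for all sequences $a$ and $b$.
\begin{enumerate}
\item $A_a\cong A_b$ if and only if $\Lambda_a\cong\Lambda_b$, if and only if the system $f(t)=a-b$ has a solution.
\item If every finite subsystem of $f(t)=a-b$ has a solution, then $A_a$ and $A_b$ are $A_n$-isomorphic and $\Lambda_a/\fm^{n+1}\cong\Lambda_b/\fm^{n+1}$ for all $n$.
\end{enumerate}
\end{Introthm}

\noindent We have not tried to minimise the dimension. What matters is that it does not depend on the system.

\subsection*{Outline of the proof strategy}\ \medskip

\noindent The $A_n$-isomorphisms between two algebras form a principal homogeneous set under the group $H_n(k)$ of $A_n$-automorphisms of the first. The $H_n$ are linear algebraic groups. The kernel of $H_{n+1}\to H_n$ consists of automorphisms with trivial linear part and is therefore unipotent. To find a compatible sequence of isomorphisms, one has to show that certain descending chains of cosets have a common point. Over a perfect field, reductive quotients and component groups cause no difficulty, and a d\'evissage reduces the problem to cosets in the additive group. The subgroups which occur there are, up to finite index, images of additive polynomials. In characteristic zero such an image is $0$ or $k$. In characteristic $p$ the images can decrease forever.

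The construction behind Theorem \ref{TheoremRealisation} has three steps. First, a finite family of formal correspondences from a formal disc to itself is encoded in a finitely presented noncommutative algebra. Second, nine explicit correspondences cut the automorphism group of the disc down to a group of translations by three power series, each depending on a prescribed subset of the coordinates. Third, a tenth correspondence imposes one additive equation on these series. Two of the series absorb all off-diagonal coefficients of the equation, and its diagonal coefficients form the given system. The idea that power series equations with separated variables can express infinitely many conditions over the ground field, and thereby violate strong approximation, goes back to Becker--Denef--Lipshitz--van den Dries \cite{BDLD}. The passage from a non-stabilising chain of countable groups to uncountably many objects of the same type follows a pattern familiar from \cite{Gray,McGibbonMoller}.

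\subsection*{Applications}\ \medskip

\noindent As a first application we obtain twisted forms which no truncation detects. Over $\bF_p(t)$ there are non-isomorphic finite-dimensional $A_\infty$-algebras which are $A_n$-isomorphic for all $n$ and become isomorphic over a cyclic extension of degree $p$ (Corollary \ref{CorollaryForms}). The positive half of Theorem \ref{TheoremPerfect} is a statement about towers of algebraic groups and applies to other formal structures as well. We illustrate this with right equivalence of potentials on a quiver (Corollary \ref{CorollaryPotentials}).

\subsection*{Organization of the paper}\ \medskip

\noindent Section \ref{SectionReminder} fixes conventions and relates $A_\infty$-algebras to presentations of complete local algebras. Section \ref{SectionAdditive} collects what we need about additive polynomials. Towers of algebraic groups are treated in Section \ref{SectionTowers}, and Theorem \ref{TheoremRealisation} is proved in Section \ref{SectionRealisation}. Theorems \ref{TheoremCountable} and \ref{TheoremPerfect} are deduced in Section \ref{SectionProofs}. The applications are in Section \ref{SectionApplications}.

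\section{Reminder on \texorpdfstring{$A_\infty$}{A-infinity}-algebras and complete local algebras}\label{SectionReminder}

\noindent We recall the description of finite-dimensional $A_\infty$-algebras by completed tensor algebras, and attach an $A_\infty$-algebra to a finite presentation.

\subsection{Truncations}\ \medskip

\noindent Our $A_\infty$-algebras are $\mathbb{Z}$-graded and not necessarily unital; see Remark \ref{RemarkUnits} for units. Let $A$ be a finite-dimensional graded vector space. Let $T_\infty(A)$ be the completed graded tensor algebra on the dual of $A[1]$, with augmentation ideal $\fm$. A \emph{minimal $A_\infty$-structure} on $A$ is the same as a continuous derivation $d$ of $T_\infty(A)$ of degree $1$ with $d^2=0$ and $d(\fm)\subseteq\fm^2$. For $n\geq1$ we put
\[
T_n(A):=T_\infty(A)/\fm^{n+1}.
\]
This is a finite-dimensional local dg algebra which records the operations of arity at most $n$.

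\begin{definition}
Let $1\leq n\leq\infty$. Finite-dimensional minimal $A_\infty$-algebras $A$ and $B$ are \emph{$A_n$-isomorphic}, or \emph{of the same $n$-type}, if $T_n(A)\cong T_n(B)$ as dg algebras. For $n=\infty$ the isomorphism is required to be continuous, and we write $A\cong B$.
\end{definition}

\noindent By duality, this amounts to the usual data of maps $A^{\otimes i}\to B$ of degree $1-i$, for $i\leq n$, of which the first is bijective and which satisfy the morphism equations up to arity $n$.

\subsection{The \texorpdfstring{$A_\infty$}{A-infinity}-algebra of a presentation}\ \medskip

\noindent Let $F=\ncps{\xi_1,\dots,\xi_e}$ and let $r=(r_1,\dots,r_l)$ be a tuple of series without constant or linear terms. We write $\Lambda(r)$ for the quotient of $F$ by the closed ideal generated by $r$. Let $A(r)$ be the minimal $A_\infty$-algebra defined by
\[
T_\infty(A(r))=\ncps{\xi_1,\dots,\xi_e,\eta_1,\dots,\eta_l},\qquad |\xi_i|=0,\quad|\eta_j|=-1,\quad d\xi_i=0,\quad d\eta_j=r_j.
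\]
It has dimension $e$ in degree $1$ and dimension $l$ in degree $2$. We denote the maximal ideal of every local algebra by $\fm$, and put $\fm^{\infty+1}=0$. Isomorphisms of complete local algebras preserve the powers of $\fm$ and are therefore continuous.

\begin{lem}\label{LemmaPresentation}
Let $r$ and $r'$ be tuples of the same length in $F$, and let $1\leq n\leq\infty$. Then $A(r)$ and $A(r')$ are $A_n$-isomorphic if and only if $\Lambda(r)/\fm^{n+1}\cong\Lambda(r')/\fm^{n+1}$.
\end{lem}

\begin{proof}
Put $T=T_n(A(r))$ and $T'=T_n(A(r'))$. Both have degree zero part $F_n=F/\fm^{n+1}$. Continuous linear maps between linearly compact spaces have closed image, so $J=d(T^{-1})$ and $J'=d(T'^{\,-1})$ are the closed ideals of $F_n$ generated by $r$ and $r'$. Hence $\operatorname{H}^0(T)=\Lambda(r)/\fm^{n+1}$, and similarly for $T'$. This proves one implication.

Conversely, an isomorphism $F_n/J\to F_n/J'$ lifts to a continuous endomorphism of $F_n$. The lift is bijective on $\fm/\fm^2$, so it is an automorphism, and it carries $J$ onto $J'$. We may thus assume $J=J'$. Both $r$ and $r'$ span the vector space $J/(\fm J+J\fm)$, where $\fm\subseteq F_n$. Two spanning tuples of the same length differ by an invertible matrix, so there is $c\in\GL_l(k)$ with
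\[
r_i-\sum_j c_{ij}r'_j\in\fm J+J\fm=d\big(\fm T'^{\,-1}+T'^{\,-1}\fm\big)\qquad\text{for all }i.
\]
Therefore $r_i=d\theta_i$ for some $\theta_i\in T'^{\,-1}$ with linear part $\sum_jc_{ij}\eta_j$. The assignment $\xi_i\mapsto\xi_i$, $\eta_i\mapsto\theta_i$ defines an isomorphism of dg algebras $T\to T'$.
\end{proof}

\begin{rem}\label{RemarkUnits}
Let $A$ and $B$ be concentrated in positive degrees, and adjoin strict units. An $A_n$-isomorphism $A\to B$ extends to $k\oplus A\to k\oplus B$. Conversely, the components of an $A_n$-isomorphism $k\oplus A\to k\oplus B$ map $A^{\otimes i}$ into $B$ for degree reasons, and so restrict to an $A_n$-isomorphism $A\to B$. Thus all counterexamples in this paper have strictly unital versions.
\end{rem}

\section{Additive polynomials}\label{SectionAdditive}

\noindent We introduce a chain condition which follows from additive compactness, and determine the countable fields which satisfy it.

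\subsection{Additive systems and the chain condition}\ \medskip

\noindent Let $q$ be the characteristic exponent of $k$, so $q=p$ in characteristic $p>0$ and $q=1$ in characteristic zero. An \emph{additive polynomial} is a finite sum $\sum_{i,j}c_{ij}t_j^{q^i}$ with $c_{ij}\in k$. An \emph{additive system} is a countable set of equations $f_N(t)=a_N$ in countably many unknowns, where each $f_N$ is additive and $a_N\in k$. It is \emph{finitely solvable} if every finite subsystem has a solution in $k$. Thus $k$ is additively compact if every finitely solvable additive system is solvable.

\begin{definition}
An \emph{additive set} is a coset in $(k,+)$ of the image of a map $k^m\to k$ given by an additive polynomial. The field $k$ satisfies the \emph{chain condition} if every descending sequence of additive sets has non-empty intersection.
\end{definition}

\noindent The chain condition does not require the sequence to become stationary.

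\begin{lem}\label{LemmaCompactChain}
An additively compact field satisfies the chain condition.
\end{lem}

\begin{proof}
For a descending sequence of sets $a_n+g_n(k^{m_n})$, consider the system $t_0-g_n(t^{(n)})=a_n$, where the $t^{(n)}$ are disjoint tuples of unknowns. It is finitely solvable, and the coordinate $t_0$ of a solution lies in the intersection.
\end{proof}

\begin{exa}\label{ExampleValuation}
Let $k$ have characteristic $p$, let $\nu$ be a discrete valuation on $k$ and let $\nu(\pi)=1$. The system
\begin{equation}\label{EquationValuation}
t_n-t_{n+1}^p=\pi^{-1},\qquad n\geq1,
\end{equation}
is finitely solvable by back substitution. Suppose it has a solution. Then $\nu(t_n)=-1$ if $\nu(t_{n+1})\geq0$, and $\nu(t_n)=p\,\nu(t_{n+1})$ otherwise. Hence all $\nu(t_n)$ are negative, and the non-zero integer $\nu(t_1)$ is divisible by every power of $p$. This is absurd, so $k$ is not additively compact.
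\end{exa}

\subsection{Countable fields}\ \medskip

\noindent We use the following theorem.

\begin{thm}[Whaples \cite{Whaples}]\label{TheoremWhaples}
A field $k$ of characteristic $p>0$ is a Kaplansky field if and only if every non-zero additive polynomial in one variable maps $k$ onto $k$.
\end{thm}

\begin{lem}\label{LemmaGoodFields}
If $k$ is finite, of characteristic zero, or a Kaplansky field, then $k$ is perfect and satisfies the chain condition.
\end{lem}

\begin{proof}
A Kaplansky field is perfect because $t\mapsto t^p$ is surjective. The chain condition is clear for finite fields. In the other two cases every additive set is a point or all of $k$.
\end{proof}

\begin{lem}\label{LemmaBadFields}
Let $k$ be an infinite field of characteristic $p>0$ which is not a Kaplansky field. Then there are additive polynomials $g_1,g_2,\dots$ in one variable with
\[
g_1(k)\supsetneq g_2(k)\supsetneq g_3(k)\supsetneq\cdots.
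\]
If $k$ is countable, it does not satisfy the chain condition.
\end{lem}

\begin{proof}
By Theorem \ref{TheoremWhaples} there is an additive polynomial $f\neq0$ with $f(k)\neq k$. Put $g_1=t$. Suppose that $g_n\neq 0$ has been defined, and let $K\subseteq k$ be its finite group of zeros. We claim that $cf(k)+K\neq k$ for some $c\in k^\times$. If $f(k)$ has infinite index in $k$, take $c=1$. Otherwise $\{x\in k\mid xK\subseteq f(k)\}$ is a subgroup of finite index in the infinite group $k$. It contains some $x\neq0$, and for $c=x^{-1}$ we get $cf(k)+K=cf(k)\neq k$. With this choice of $c$, the polynomial $g_{n+1}(t)=g_n(cf(t))$ satisfies $g_{n+1}(k)\subsetneq g_n(k)$.

Every coset of $g_n(k)$ contains at least two cosets of $g_{n+1}(k)$. If $k=\{x_1,x_2,\dots\}$, we can therefore choose a descending sequence of cosets of the groups $g_n(k)$ whose $(n+1)$-st member avoids $x_n$. Its intersection is empty.
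\end{proof}

\section{Towers of algebraic groups with unipotent kernels}\label{SectionTowers}

\noindent We prove the compactness statement which underlies all positive results. In this section $k$ is a perfect field which satisfies the chain condition.

\subsection{Facts about linear algebraic groups}\ \medskip

\noindent By a \emph{$k$-group} we mean a smooth linear algebraic group over $k$, not necessarily connected. Kernels and preimages carry their reduced structure. Since $k$ is perfect, kernels, images, preimages and unipotent radicals are again $k$-groups. We use the following standard facts, see \cite{Borel}, \cite[Appendix B]{CGP} and \cite[III.2.1]{Serre}.
\begin{enumerate}
\item[(G1)] A connected unipotent $k$-group has a subnormal series of $k$-subgroups with quotients $\Ga$, and its first Galois cohomology is trivial. Hence a surjective homomorphism of $k$-groups with connected unipotent kernel is surjective on $k$-points.
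\item[(G2)] In characteristic $p$, a connected commutative unipotent $k$-group killed by $p$ is isomorphic over $k$ to some $\Ga^m$. In characteristic zero, every unipotent group is connected.
\item[(G3)] A finite normal subgroup of a connected reductive group is central and consists of semisimple elements.
\end{enumerate}

\begin{lem}\label{LemmaImages}
Let $\chi:P\to Q$ be a homomorphism of $k$-groups with $P$ connected.
\begin{enumerate}
\item If $Q$ is reductive and $\chi$ is surjective with unipotent kernel, then $\chi(P(k))=Q(k)$.
\item If $P$ is unipotent and $Q=\Ga$, then $\chi(P(k))$ is the image of an additive polynomial.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The unipotent radical $U$ of $P$ lies in $\ker\chi$ because $Q$ is reductive. It contains the identity component of $\ker\chi$ because this kernel is unipotent. So $(\ker\chi)/U$ is a finite normal unipotent subgroup of $P/U$, and it is trivial by (G3). Now apply (G1).

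(2) In characteristic zero, $\chi$ is trivial or surjective with connected kernel, so $\chi(P(k))$ is $0$ or $k$. In characteristic $p$, let $\Phi\subseteq P$ be the preimage of the subgroup of $p$-th powers in $P/[P,P]$. Then $\Phi$ is connected, $\chi$ factors through $P/\Phi$, and $P/\Phi\cong\Ga^m$ by (G2). The map $P(k)\to k^m$ is surjective by (G1), and homomorphisms $\Ga^m\to\Ga$ are additive polynomials.
\end{proof}

\subsection{Descending cosets}\ \medskip

\noindent A \emph{unipotent tower} is a sequence $H_1\leftarrow H_2\leftarrow\cdots$ of homomorphisms of $k$-groups with unipotent kernels. The composites $\pi_n:H_n\to H_1$ then have unipotent kernels too.

\begin{lem}\label{LemmaCosets}
Let $(H_n)$ be a unipotent tower. Let $C_1\supseteq C_2\supseteq\cdots$ be subsets of $H_1(k)$ such that $C_n$ is a left coset of $\pi_n(H_n(k))$. Then $\bigcap_nC_n\neq\emptyset$.
\end{lem}

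\begin{proof}
We may discard finitely many of the $C_n$ and translate all of them on the left by the same element. The closed subgroups $\pi_n(H_n)$ decrease, so they are eventually equal to a $k$-group $H$. We may thus assume that $\pi_n(H_n)=H$ and $C_n\subseteq H(k)$ for all $n$ under consideration. Choose a subnormal series of $k$-groups
\[
H=N_0\supseteq N_1\supseteq N_2\supseteq\cdots\supseteq N_m=1,
\]
where $N_1$ is the identity component, $N_2$ is the unipotent radical, and $N_i/N_{i+1}\cong\Ga$ for $2\leq i<m$. We show by induction on $i$ that, after a translation, every $C_n$ meets $N_i(k)$. For $i=m$ this is the assertion.

Suppose that every $C_n$ meets $N_i(k)$, and put $P_n=\pi_n^{-1}(N_i)$. Then $C_n\cap N_i(k)$ is a left coset of $\pi_n(P_n(k))$. Let $\chi_n:P_n\to N_i/N_{i+1}$ be the induced homomorphism, and let $D_n$ be the image of $C_n\cap N_i(k)$ in $(N_i/N_{i+1})(k)$. The sets $D_n$ decrease, and $D_n$ is a left coset of $\chi_n(P_n(k))$. It suffices to find a common point of the $D_n$. Indeed, such a point is the image of some $x\in N_i(k)$, and then every $x^{-1}C_n$ meets $N_{i+1}(k)$.

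For $i=0$ the sets $D_n$ are finite and non-empty, so they have a common point. For $i=1$, Lemma \ref{LemmaImages}(1), applied to the identity component $P_n^\circ$, shows that $D_n=(N_1/N_2)(k)$ for all $n$.

Let $i\geq2$. Then $P_n$ is unipotent, and $E_n=\chi_n(P_n^\circ(k))$ is the image of an additive polynomial by Lemma \ref{LemmaImages}(2). We have $E_{n+1}\subseteq E_n$, since $P_{n+1}^\circ$ maps into $P_n^\circ$. As $P_n^\circ(k)$ has finite index in $P_n(k)$, the set $D_n$ is a non-empty finite union of cosets of $E_n$. Each coset of $E_{n+1}$ in $D_{n+1}$ lies in exactly one coset of $E_n$ in $D_n$. By K\H{o}nig's lemma there is a descending sequence of cosets $a_n+E_n\subseteq D_n$. The chain condition provides a common point.
\end{proof}

\begin{prp}\label{PropositionTorsors}
Let $(H_n)$ be a unipotent tower. Let $X_1\leftarrow X_2\leftarrow\cdots$ be a tower of non-empty sets with compatible simply transitive right actions of the groups $H_n(k)$. Then $\varprojlim X_n\neq\emptyset$.
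\end{prp}

\begin{proof}
Identify $X_1$ with $H_1(k)$ by choosing a base point. The image of $X_n$ in $X_1$ is then a left coset of $\pi_n(H_n(k))$. By Lemma \ref{LemmaCosets}, some $x_1\in X_1$ lifts to every $X_n$. For $n\geq2$, the fibre of $X_n$ over $x_1$ is non-empty and $(\ker\pi_n)(k)$ acts simply transitively on it. The groups $\ker\pi_n$, $n\geq2$, form a unipotent tower. The same argument therefore gives $x_2\in X_2$ over $x_1$ which lifts to every $X_n$. Continuing in this way we obtain a point of the limit.
\end{proof}

\section{Realising additive systems as isomorphism problems}\label{SectionRealisation}

\noindent We prove Theorem \ref{TheoremRealisation}. The field $k$ is now arbitrary. We put
\[
R=\ps{w,v,z,y_1,y_2,y_3},\qquad S=R\,\widehat\otimes\,R.
\]
The six variables are collectively denoted by $x$, so $S=\ps{x,x'}$, where primes refer to the second factor. We regard $R$ as the first factor of $S$. An automorphism $\varphi\in\Aut(R)$ induces the automorphism $\varphi_S=\varphi\,\widehat\otimes\,\varphi$ of $S$.

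\subsection{The algebra of a family of correspondences}\ \medskip

\noindent Let $I=(I_1,\dots,I_m)$ be pairwise distinct proper ideals of $S$, each with a chosen finite list of generators. Let $F$ be the noncommutative power series algebra on the six variables $x$ and on further variables $u_{ij}$, $1\leq j\leq i\leq m$. For $\rho=\sum c_{\mu\nu}x^\mu x'^{\,\nu}\in S$ we put
\[
\rho\cdot u_{ij}:=\sum c_{\mu\nu}\,x^\mu u_{ij}x^\nu\in F,
\]
where the variables in each monomial are written in a fixed order. Let $r(I)$ be the tuple consisting of
\begin{itemize}
\item the $15$ commutators of the variables $x$;
\item the squares $u_{ij}^2$;
\item the elements $\rho\cdot u_{ij}$, where $\rho$ runs through the chosen generators of $I_i$.
\end{itemize}
All of these lie in $\fm^2$. We write $\Lambda(I)=\Lambda(r(I))$.

\begin{lem}\label{LemmaCorrespondences}
Let $I$ and $I'$ be two such families of $m$ ideals. Then $\Lambda(I)\cong\Lambda(I')$ if and only if there is $\varphi\in\Aut(R)$ with $\varphi_S(I_i)=I_i'$ for all $i$.
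\end{lem}

\begin{proof}
The algebra $\Lambda(I)$ is the completed tensor algebra over $R$ of the bimodule
\[
M(I)=\bigoplus_{1\leq j\leq i\leq m}(S/I_i)\,u_{ij},
\]
modulo the closed ideal generated by the $u_{ij}^2$. An automorphism $\varphi$ as in the statement therefore extends to an isomorphism which fixes the $u_{ij}$.

For the converse, let $\fu\subseteq\Lambda(I)$ be the closed ideal generated by the $u_{ij}$, and define $\fu'\subseteq\Lambda(I')$ in the same way. Then $\Lambda(I)/\fu=R$, and the quotient of $\fu$ by the closure of $\fu^2$ is $M(I)$. As $R$ is a domain and $u_{ij}^2=0$, every continuous homomorphism $\Lambda(I)\to R$ kills $\fu$. The same holds for $I'$. So an isomorphism $\Lambda(I)\to\Lambda(I')$ maps $\fu$ onto $\fu'$. It induces an automorphism $\varphi$ of $R$ and a $\varphi_S$-semilinear isomorphism $M(I)\to M(I')$. Hence
\[
\bigoplus_{i=1}^m\big(S/\varphi_S(I_i)\big)^{\oplus i}\cong\bigoplus_{i=1}^m\big(S/I_i'\big)^{\oplus i}
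\]
as $S$-modules. A non-zero cyclic $S$-module has a local endomorphism ring, and isomorphic modules have the same annihilator. By the Krull--Schmidt theorem, the summands of multiplicity exactly $i$ on the two sides agree. Thus $\varphi_S(I_i)=I_i'$.
\end{proof}

\subsection{Reduction to translations}\ \medskip

\noindent We now take $m=10$. We put
\begin{align*}
I_2&=(w'-w,\ y_1'-y_1-v'),\\
I_3&=(w'-w,\ z'-z,\ y_2'-y_2-v'),\\
I_4&=(v'-v,\ z'-z,\ y_3'-y_3-w'),
\end{align*}
and we let $I_5,\dots,I_{10}$ be the six principal ideals $(\xi'-\xi^\ell)$ with $\xi\in\{w,v,z\}$ and $\ell\in\{2,3\}$.

\begin{lem}\label{LemmaTranslations}
An automorphism $\varphi\in\Aut(R)$ satisfies $\varphi_S(I_i)=I_i$ for $2\leq i\leq10$ if and only if it fixes $w,v,z$ and
\begin{equation}\label{EquationTranslation}
\varphi(y_1)=y_1+s(w),\qquad\varphi(y_2)=y_2+g(w,z),\qquad\varphi(y_3)=y_3+h(v,z)
\end{equation}
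for power series $s,g,h$ without constant term in the indicated variables.
\end{lem}

\begin{proof}
Such a translation preserves $I_2$ because $s(w')-s(w)\in(w'-w)$. It preserves $I_3$ and $I_4$ for the same reason, and it fixes the generators of $I_5,\dots,I_{10}$.

Conversely, suppose that $\varphi_S$ preserves the nine ideals. Let $\xi\in\{w,v,z\}$ and $\psi=\varphi(\xi)$. Then $\psi(x')-\psi(x)^\ell$ vanishes under the substitution $\xi'=\xi^\ell$. The five other primed variables do not occur in $\psi(x)^\ell$. Hence $\psi$ depends only on $\xi$, and
\[
\psi(\xi^\ell)=\psi(\xi)^\ell\qquad\text{for }\ell=2,3.
\]
The linear coefficient $c$ of $\psi$ is non-zero and satisfies $c=c^2$, so $c=1$. Suppose that $\psi=\xi+c_j\xi^j+\cdots$ with $j\geq2$ and $c_j\neq0$. Choose $\ell\in\{2,3\}$ invertible in $k$. The coefficient of $\xi^{\ell+j-1}$ in $\psi(\xi)^\ell$ is $\ell c_j\neq0$. In $\psi(\xi^\ell)$ it is zero, since $\ell<\ell+j-1<\ell j$. This contradiction shows that $\varphi(\xi)=\xi$.

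Next let $\psi=\varphi(y_1)$. Since $\varphi_S$ fixes $v'$ and preserves $I_2$, we have $\psi(x')-\psi(x)-v'\in I_2$. This means that
\[
\psi(w,v',z',y_1+v',y_2',y_3')=\psi(w,v,z,y_1,y_2,y_3)+v'.
\]
The left hand side does not involve $v,z,y_2,y_3$, so $\psi=\psi(w,y_1)$. Setting $y_1=0$ gives $\psi(w,v')=\psi(w,0)+v'$. This is the first formula in \eqref{EquationTranslation}. The other two follow in the same way from $I_3$ and $I_4$.
\end{proof}

\subsection{Encoding the system}\ \medskip

\noindent We first bring the given polynomials into the form
\begin{equation}\label{EquationNormalForm}
f_N(t)=\sum_{1\leq j\leq N/q}\big(\alpha_{Nj}t_j+\beta_{Nj}t_j^q\big),\qquad N\geq1.
\end{equation}
To do so, introduce an unknown $t_{j,i}$ for each power $t_j^{q^i}$, together with the equations $t_{j,i+1}-t_{j,i}^q=0$. Then renumber the unknowns and the equations, and insert enough equations $0=0$ to ensure that the $N$-th equation involves only unknowns of index at most $N/q$. This procedure is independent of the right hand side, which it changes only by inserting zeros. It affects neither solvability nor finite solvability. We may thus assume \eqref{EquationNormalForm}.

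Define the series
\[
\alpha=\sum_{N,j}\alpha_{Nj}w^{N-j}v^N,\qquad\beta=\sum_{N,j}\beta_{Nj}w^{N-qj}v^N,\qquad P=\alpha y_1+\beta y_1^q-wy_2-vy_3.
\]
For a sequence $a$ we put $\widehat a=\sum_{N\geq1}a_N(wv)^N$ and
\[
I_1(a)=(z-wv,\ P-\widehat a\,)\subseteq S.
\]
The ten ideals $I(a)=(I_1(a),I_2,\dots,I_{10})$ are proper and pairwise distinct. We define
\[
\Lambda_a:=\Lambda(I(a)),\qquad A_a:=A\big(r(I(a))\big).
\]
The presentation has $6+55=61$ generators and $15+55+(2+4+9+12+45)=142$ relations, so $\dim A_a=203$.

\begin{prp}\label{PropositionEncoding}
We have $\Lambda_a\cong\Lambda_b$ if and only if the system $f(t)=a-b$ has a solution in $k$.
\end{prp}

\begin{proof}
By Lemmas \ref{LemmaCorrespondences} and \ref{LemmaTranslations}, the two algebras are isomorphic if and only if some translation $\varphi$ as in \eqref{EquationTranslation} satisfies $\varphi_S(I_1(a))=I_1(b)$. Since $P$ is additive in $y_1,y_2,y_3$, we have $\varphi(P)=P+L$ with
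\[
L(w,v,z)=\alpha\,s(w)+\beta\,s(w)^q-w\,g(w,z)-v\,h(v,z).
\]
We claim that $\varphi_S(I_1(a))=I_1(b)$ if and only if
\begin{equation}\label{EquationDiagonal}
\alpha\,s(w)+\beta\,s(w)^q-w\,g(w,wv)-v\,h(v,wv)=\widehat a-\widehat b\qquad\text{in }\ps{w,v}.
\end{equation}
If \eqref{EquationDiagonal} holds, then $P+L-\widehat a\equiv P-\widehat b$ modulo $z-wv$, and the ideals agree. If the ideals agree, then $L-\widehat a+\widehat b\in I_1(b)$. Consider the substitution $S\to\ps{w,v}$ given by
\[
x'\mapsto0,\qquad z\mapsto wv,\qquad y_1,y_3\mapsto0,\qquad y_2\mapsto-\widehat b/w.
\]
It kills $I_1(b)$, and applying it to $L-\widehat a+\widehat b$ gives \eqref{EquationDiagonal}. This proves the claim.

Write $s=\sum_{j\geq1}t_jw^j$. The coefficient of $(wv)^N$ in $\alpha s+\beta s^q$ is exactly $f_N(t)$. The series $w\,g(w,wv)$ contains only monomials $w^iv^j$ with $i>j$, and $v\,h(v,wv)$ contains only those with $i<j$. Hence \eqref{EquationDiagonal} implies $f_N(t)=a_N-b_N$ for all $N$.

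Conversely, let $t$ be a solution and define $s$ as above. Then $\alpha s+\beta s^q-\widehat a+\widehat b$ is a series in the monomials $w^iv^j$ with $i,j\geq1$ and $i\neq j$. Such a monomial equals $w\cdot w^{i-j-1}(wv)^j$ if $i>j$, and $v\cdot v^{j-i-1}(wv)^i$ if $i<j$. So there are series $g$ and $h$ without constant term for which \eqref{EquationDiagonal} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremRealisation}]
Part (1) follows from Proposition \ref{PropositionEncoding} and Lemma \ref{LemmaPresentation} with $n=\infty$.

For part (2), fix $n$. Choose $t$ with $f_N(t)=a_N-b_N$ for all $N\leq n$, and put $c=b+f(t)$. Then $\Lambda_c\cong\Lambda_b$ by Proposition \ref{PropositionEncoding}. Since $c_N=a_N$ for $N\leq n$, the relations of $\Lambda_c$ and $\Lambda_a$ agree modulo $\fm^{n+1}$. Thus
\[
\Lambda_a/\fm^{n+1}=\Lambda_c/\fm^{n+1}\cong\Lambda_b/\fm^{n+1},
\]
and $A_a$ and $A_b$ are $A_n$-isomorphic by Lemma \ref{LemmaPresentation}.
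\end{proof}

\section{Proofs of Theorem \ref{TheoremCountable} and Theorem \ref{TheoremPerfect}}\label{SectionProofs}

\noindent It remains to combine the results of the last three sections.

\begin{prp}\label{PropositionPositive}
A perfect field which satisfies the chain condition has properties \textup{(A)} and \textup{(L)}.
\end{prp}

\begin{proof}
Let $A$ and $B$ be $A_n$-isomorphic for all finite $n$. Let $X_n$ be the set of dg algebra isomorphisms $T_n(A)\to T_n(B)$, and let $H_n$ be the $k$-group of automorphisms of the finite-dimensional dg algebra $T_n(A)$. Then $X_n$ is non-empty and $H_n(k)$ acts simply transitively on it. Isomorphisms preserve the powers of $\fm$, so $(X_n)$ and $(H_n)$ are towers. An element of $\ker(H_{n+1}\to H_n)$ acts trivially on $\fm/\fm^2$, hence on every $\fm^i/\fm^{i+1}$, and is therefore unipotent. Proposition \ref{PropositionTorsors} gives a compatible sequence of isomorphisms. Its limit is a continuous isomorphism $T_\infty(A)\to T_\infty(B)$. This proves (A). The same argument, with $\Lambda/\fm^{n+1}$ in place of $T_n(A)$, proves (L).
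\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremPerfect}]
Suppose that $k$ satisfies (A) or (L), and let $f(t)=a$ be a finitely solvable additive system. By Theorem \ref{TheoremRealisation}(2) we have $A_a\cong A_0$ or $\Lambda_a\cong\Lambda_0$, respectively. By Theorem \ref{TheoremRealisation}(1) the system is solvable. The converse follows from Lemma \ref{LemmaCompactChain} and Proposition \ref{PropositionPositive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremCountable}]
Condition (3) implies (1) and (2) by Lemma \ref{LemmaGoodFields} and Proposition \ref{PropositionPositive}. If (3) fails, then $k$ is not additively compact by Lemmas \ref{LemmaCompactChain} and \ref{LemmaBadFields}. So (1) and (2) fail by Theorem \ref{TheoremPerfect}.

For the last assertion, take $g_n$ as in Lemma \ref{LemmaBadFields} and put $f_n=t_0-g_n(t_n)$ for $n\geq1$. There are $2^{\aleph_0}$ descending sequences of cosets $a_n+g_n(k)$. Fix a sequence $a$ of representatives for each. For any two of these, $a$ and $b$, the cosets $a_n-b_n+g_n(k)$ also descend, so $f(t)=a-b$ is finitely solvable. It is solvable only if the two sequences of cosets differ by translation by a single element $t_0\in k$. As $k$ is countable, Theorem \ref{TheoremRealisation} shows that the algebras $A_a$ fall into $2^{\aleph_0}$ isomorphism classes, and that any two are $A_n$-isomorphic for all $n$.
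\end{proof}

\section{Applications to twisted forms and quivers with potentials}\label{SectionApplications}

\subsection{Twisted forms which are trivial to every order}\ \medskip

\noindent The construction of $A_a$ commutes with extension of the ground field. The fields over which two such algebras become isomorphic can therefore be read off from the additive system.

\begin{cor}\label{CorollaryForms}
Let $k$ be a field of characteristic $p>0$ with a non-trivial discrete valuation. There are finite-dimensional minimal $A_\infty$-algebras $A$ and $B$ over $k$, and a cyclic Galois extension $K/k$ of degree $p$, such that
\begin{enumerate}
\item $A$ and $B$ are $A_n$-isomorphic over $k$ for all finite $n$;
\item $A\otimes_kK\cong B\otimes_kK$ over $K$;
\item $A\not\cong B$ over $k$.
\end{enumerate}
The analogous statement holds for finitely presented complete local algebras.
\end{cor}

\begin{proof}
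Write the system \eqref{EquationValuation} as $f(t)=a$, and take $A=A_a$ and $B=A_0$. Assertions (1) and (3) follow from Example \ref{ExampleValuation} and Theorem \ref{TheoremRealisation}. Let $\theta$ be a root of $\theta-\theta^p=\pi^{-1}$. The constant sequence $t_n=\theta$ solves \eqref{EquationValuation}. In particular $\theta\notin k$, so $K=k(\theta)$ is an Artin--Schreier extension of degree $p$. Theorem \ref{TheoremRealisation}(1), applied over $K$, gives (2). The same proof applies to $\Lambda_a$ and $\Lambda_0$.
\end{proof}

\subsection{Right equivalence of potentials}\ \medskip

\noindent Let $Q$ be a finite quiver, let $\widehat{kQ}$ be its completed path algebra and let $\fm$ be the arrow ideal. Following Derksen--Weyman--Zelevinsky \cite{DWZ}, potentials $W$ and $W'$ are \emph{right equivalent} if there is an automorphism $\varphi$ of $\widehat{kQ}$, fixing the vertices, such that $\varphi(W)-W'$ lies in the closed span of the commutators. We require automorphisms to preserve $\fm$. We say that $W$ and $W'$ are \emph{right equivalent to order $n$} if the same condition holds in $\widehat{kQ}/\fm^{n+1}$.

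\begin{cor}\label{CorollaryPotentials}
Let $k$ be an additively compact perfect field, for example a Kaplansky field. Two potentials on $Q$ over $k$ which are right equivalent to every order are right equivalent.
\end{cor}

\begin{proof}
Kaplansky fields are additively compact by Lemma \ref{LemmaGoodFields}, Proposition \ref{PropositionPositive} and Theorem \ref{TheoremPerfect}. Let $X_n$ be the set of right equivalences of order $n$ from $W$ to $W'$, and let $H_n$ be the $k$-group of right equivalences of order $n$ from $W$ to itself. As in Proposition \ref{PropositionPositive}, $(H_n)$ is a unipotent tower and $H_n(k)$ acts simply transitively on $X_n$. By Lemma \ref{LemmaCompactChain} and Proposition \ref{PropositionTorsors}, there is an automorphism $\varphi$ of $\widehat{kQ}$ such that $\varphi(W)-W'$ is a sum of commutators modulo every power of $\fm$. This is a right equivalence.
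\end{proof}

\end{document}
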